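\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\clip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Partial Orders with a Given Number of Comparable Pairs]{Enumeration and Typical Structure of Partial Orders with a Given Number of Comparable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978, Dhar raised the problem of counting the partial orders on $n$ elements with $m\sim dn^2$ comparable pairs. Pr\"omel, Steger and Taraz determined this number up to a factor $2^{o(n^2)}$. We determine it up to a factor $1+o(1)$, for every $0<d<1/2$. We prove that almost all these orders are exactly \emph{layered}, with explicit layer sizes. This extends the theorem of Kleitman and Rothschild to every such density.

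As applications, we obtain the height of a random order and locate each of its infinitely many jumps within a window of width $\Theta(n)$. The first one is at $m=n^2/8-(n\log n)/8$, where we find the limit law. For $m=o(n^2)$, we show that the threshold for height two is $m=\Theta(n)$.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study a class of discrete structures is to follow a uniformly random member as its density grows. For partial orders, or \emph{posets}, the density is measured by the number of comparable pairs. The evolution starts with an antichain and ends with a chain. Transitivity makes the pairs strongly dependent, and even the height of the intermediate posets is difficult to determine. The same model appears in physics, as a lattice gas with a three-body interaction~\cite{D78} and as the configuration space of causal set theory~\cite{HRSS15,MSS20}.

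Let $\cP(n,m)$ denote the set of posets on $[n]=\{1,\ldots,n\}$ with exactly $m$ comparable pairs. We ask for the size of this set and for the structure of its typical members.

\subsection{Related Works}

Kleitman and Rothschild~\cite{KR75} found the asymptotic number of all posets on $[n]$, and proved that almost all of them have three layers. Brightwell, Pr\"omel and Steger~\cite{BPS96} gave a simpler proof, and a recent preprint~\cite{Exp26} expands the total number to every fixed order. The posets that dominate this count have $(3/16+o(1))n^2$ comparable pairs.

Dhar~\cite{D78,D80} studied the entropy $\lim n^{-2}\log|\cP(n,m)|$ for $m\sim dn^2$. He bounded it from below by a variational calculation on layered posets, conjectured that this bound is exact, and predicted infinitely many phase transitions. Kleitman and Rothschild~\cite{KR79} computed the entropy for $d\le 3/16$. Pr\"omel, Steger and Taraz~\cite{PST01a,PST01b} proved Dhar's conjecture, computed the entropy for all $d$ and confirmed the transitions. To our knowledge, these are the best results on $\cP(n,m)$ at general density. The entropy is not affected by changing $o(n^2)$ pairs, so it does not tell whether a typical poset is layered, or what its height is.

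For triangle-free graphs with a given number of edges, the corresponding structural question was answered by Pr\"omel and Steger~\cite{PS96} and by Osthus, Pr\"omel and Taraz~\cite{OPT03}.

\subsection{Our Work}

We give the typical structure and the asymptotic number of the posets of $\cP(n,m)$ at every density $0<d<1/2$. The entropy and the optimal layer proportions go back to~\cite{D78,PST01b}. We derive them again because we need uniqueness and stability.

Our main tool is an inequality obtained by averaging along a saturated chain with cosine weights, in the spirit of the degree argument of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES74}. The passage from approximate to exact structure uses the removal of one or two elements, as in~\cite{KR75,BPS96}. The final sums over layer sizes are of the kind evaluated by Wright~\cite{W61} for colored graphs.

Section~\ref{sec:model} contains the definitions and the main theorem. In Section~\ref{sec:applications}, we describe the height, the critical windows and the sparse range. The main theorem is proved in Section~\ref{sec:proof}.

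\section{Model and Main Theorem}\label{sec:model}

Logarithms are natural, and \emph{whp} means with probability tending to $1$. The entropy of a probability vector is $H(\lambda)=-\sum_i\lambda_i\log\lambda_i$. We write $u\parallel v$ when $u$ and $v$ are incomparable. The \emph{height} of a poset is the number of elements of a longest chain. The number of incomparable pairs of $P$ is $r(P)$, and $r=\binom n2-m$.

Consider a poset whose elements are distributed into classes $V_i$ indexed by integers. A pair $u\in V_i$, $v\in V_j$ with $i\le j$ is \emph{correct} if
\begin{itemize}
\item $j=i$ and $u\parallel v$, or
\item $j=i+1$ and either $u<v$ or $u\parallel v$, or
\item $j\ge i+2$ and $u<v$.
\end{itemize}
Any other pair is a \emph{defect}. A \emph{layering} is an ordered partition into nonempty classes, called \emph{layers}, that has no defect. A poset with a layering is \emph{layered}. The number of posets of $\cP(n,m)$ equipped with a layering of sizes $\bn=(n_i)$ is
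\[
T(\bn)=\frac{n!}{\prod_i n_i!}\binom Ns,\qquad N=\sum_i n_in_{i+1},\quad s=r-\sum_i\binom{n_i}2 .
\]

We now describe the typical sizes. For $0<\theta<2\pi/3$, let $x>0$ be the solution of $x(1+x)^{2\cos\theta}=1$. Since $-\log x/\log(1+x)$ decreases from $+\infty$ to $-1$, it is unique and increases with $\theta$ from $0$ to $\infty$. Set
\[
a=\log(1+x),\qquad b=-\log x=2a\cos\theta,\qquad p=\frac{x}{1+x}.
\]
Let $M$ be the matrix indexed by $\ZZ$ with $M_{i,i}=-b$, $M_{i,i\pm1}=a$ and zeros elsewhere. For finitely supported vectors, define
\[
Q(\lambda)=\tfrac12\lambda^TM\lambda,\qquad
\rho(\lambda)=\tfrac12\sum_i\lambda_i^2+p\sum_i\lambda_i\lambda_{i+1}.
\]
Let $k\ge2$ be the integer with $\frac{2\pi}{k+2}\le\theta<\frac{2\pi}{k+1}$. We call $\theta$ \emph{resonant} if $\theta=\frac{2\pi}{k+2}$. For $1\le h\le k$, let $w^{(h)}$ be the probability vector on $\{1,\ldots,h\}$ proportional to
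\begin{equation}\label{eq:f}
f_h(i)=\cos\Big(\theta\big(i-\tfrac{h+1}2\big)\Big)-\cos\Big(\theta\,\tfrac{h+1}2\Big).
\end{equation}
Put $w=w^{(k)}$ and $\mu=2Q(w)$, and let $S$ be the shift $(S\lambda)_i=\lambda_{i-1}$.

A \emph{state} is a couple $(\theta,\lambda)$, where $\lambda=w$ if $\theta$ is not resonant, and
\[
\lambda=(1-q)w+qSw,\qquad 0\le q\le1/2,
\]
if $\theta$ is resonant. Its \emph{density} is $1/2-\rho(\lambda)$.

\begin{lemma}\label{th:states}
Ordered by decreasing $\theta$ and then by increasing $q$, the states form a continuous path, along which the density increases strictly from $0$ to $1/2$.
\end{lemma}

The proof is in Section~\ref{sec:extremal}. Thus each $d\in(0,1/2)$ is the density of exactly one state. Let $\alpha_k$ and $\beta_k$ be the densities of the states with $\theta=\frac{2\pi}{k+2}$ and $q=0$, respectively $q=1/2$. We call them \emph{critical}. For a state whose vector $\lambda$ has support $\{1,\ldots,h\}$, set
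\begin{gather*}
g_i=\lambda_i+p(\lambda_{i-1}+\lambda_{i+1}),\qquad \sigma^2=p(1-p)\sum_i\lambda_i\lambda_{i+1},\\
\Phi_y(\xi)=Q(\xi)-\frac{(y+g\cdot\xi)^2}{2\sigma^2}-\sum_{i=1}^h\xi_i\log\lambda_i,\\
E(n,m)=\frac{\exp\big(\frac{\mu+b}2\,n^2-bm+H(\lambda)n\big)}{(2\pi)^{h/2}\,\sigma\sqrt{\lambda_1\cdots\lambda_h}\;n^{(h+1)/2}}.
\end{gather*}

\begin{theorem}\label{th:main}
Let $m/n^2\to d\in(0,1/2)$. Let $(\theta,\lambda)$ be the state of density $d$, and $h$ the number of positive entries of $\lambda$.
\begin{enumerate}
\item[(i)] A uniformly random poset of $\cP(n,m)$ has whp exactly one layering, and its height is the number of layers. If $d\ne\alpha_h$, there are whp $h$ layers, whose sizes, read upward or downward, are $(\lambda_i+o(1))n$. If $d=\alpha_h$, the same holds after discarding at most one layer of size $o(n)$ at each end.
\item[(ii)] We have $|\cP(n,m)|\sim\sum_{\bn}T(\bn)$, where the sum runs over the compositions of $n$ with at most $h+3$ parts.
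\item[(iii)] If $d$ is not critical, then
\[
|\cP(n,m)|\sim\chi\,E(n,m)\sum_{\substack{\xi\in\ZZ^h-n\lambda\\ \xi_1+\cdots+\xi_h=0}}e^{\Phi_0(\xi)},
\]
where all parameters are now those of the state of density exactly $m/n^2$. Here $\chi=2$ if $\alpha_k<d<\beta_k$ for some $k$, and $\chi=1$ otherwise.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The sum in (iii) is a theta series. It stays between two positive constants, and depends on the fractional parts of the numbers $n\lambda_i$.
\item The coefficient of $n^2$ in $\log|\cP(n,m)|$ is $H(p,1-p)\sum_i\lambda_i\lambda_{i+1}$. This is the entropy determined in~\cite{PST01b}.
\item The proof shows that the posets without a layering form an exponentially small fraction of $\cP(n,m)$.
\end{enumerate}

\section{Applications}\label{sec:applications}

\subsection{The Height of a Random Poset}

By Theorem~\ref{th:main}, the height is whp $2$ for $0<d<\alpha_2$, and whp $k+1$ for $\alpha_k<d<\alpha_{k+1}$. For $\alpha_k<d<\beta_k$, the sequence of layer proportions differs from its reverse, and each of the two appears with probability $1/2+o(1)$. The first critical states are as follows.
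\[
\begin{array}{l|c|l}
\text{density}&\theta&\lambda\\ \hline
\alpha_2=1/8&\pi/2&(1/2,\ 1/2)\\
\beta_2=3/16&\pi/2&(1/4,\ 1/2,\ 1/4)\\
\alpha_3\approx0.2204&2\pi/5&\approx(0.276,\ 0.447,\ 0.276)\\
\beta_3\approx0.2536&2\pi/5&\approx(0.138,\ 0.362,\ 0.362,\ 0.138)\\
\alpha_4\approx0.2762&\pi/3&(1/6,\ 1/3,\ 1/3,\ 1/6)
\end{array}
\]

\subsection{The Birth of a Layer}

A new layer appears before $m$ reaches $\alpha_kn^2$, and the height may overshoot while this happens. Take the parameters of the state of density $\alpha_k$. Let $\cZ$ be the space of vectors supported on $\{1,\ldots,k\}$ with sum zero, and put
\begin{equation}\label{eq:nu}
\nu^\pm=\frac{S^{\pm1}w-w}{w_1},\qquad \gamma=-g\cdot\nu^+,\qquad
\sigma_*^2=\sigma^2+2\max_{\zeta\in\cZ}\big(g\cdot\zeta+Q(\zeta)\big).
\end{equation}
We show in Section~\ref{sec:extremal} that $\gamma>0$ and that $Q$ is negative definite on $\cZ$.

\begin{theorem}\label{th:window}
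Fix $k\ge2$ and $t\in\RR$, and let
\[
m=\alpha_kn^2-\frac{\sigma_*^2}{\gamma}\,n\log n+(t+o(1))n .
\]
Let $\pi_j(t)$ be the lower limit of the probability that a random poset of $\cP(n,m)$ has height $j$. Then $\pi_k(t)$, $\pi_{k+1}(t)$ and $\pi_{k+2}(t)$ are positive, and
\[
\lim_{t\to-\infty}\pi_k(t)=\lim_{t\to+\infty}\pi_{k+1}(t)=1 .
\]
For $k=2$, we have $\sigma_*^2/\gamma=1/8$, and the height converges in law to $2+\mathbf 1_{X>0}+\mathbf 1_{X'>0}$, where
\[
\PP(X=i,\,X'=j)\ \propto\ \frac{(e^{8t}/2)^{i+j}}{i!\,j!}\,2^{-ij}e^{-2(i+j)^2},\qquad i,j\ge0 .
\]
\end{theorem}

\begin{proof}
Write $m=\alpha_kn^2+yn$. By Theorem~\ref{th:main}, it suffices to consider layer sizes $nw+\xi$, with $\xi$ supported on $\{0,\ldots,k+1\}$ and $|\xi|=o(n)$, weighted by $T$. Write $\xi=\zeta+i\nu^-+j\nu^+$, where $i=\xi_0$ and $j=\xi_{k+1}$ are the sizes of the two extra layers. The height is whp $k+\mathbf 1_{i>0}+\mathbf 1_{j>0}$.

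By Lemma~\ref{th:local} below, we may replace $T(nw+\xi)/E(n,m)$ with $n^{i+j}e^{\Phi_y(\xi)}/(i!\,j!)$. The tails in that lemma are negligible, because the main sum is at least $e^{-O(\log^2n)}$. By Equation~\eqref{eq:split} and the symmetry of $w$,
\[
\Phi_y(\xi)=Q(\zeta)-aij-\frac{(y'+g\cdot\zeta)^2}{2\sigma^2}-\sum_{l=1}^k\zeta_l\log w_l+c_1(i+j),
\]
where $y'=y-\gamma(i+j)$ and $c_1$ depends only on $k$.

For fixed $(i,j)$, the vector $\zeta$ runs through a translate of the lattice $\cZ\cap\ZZ^k$. The quadratic part in $\zeta$ is a fixed negative definite form. Hence the sum over $\zeta$ is within constant factors of the maximum of the summand over $\cZ$. Completing the square, the maximum of the three terms involving $\zeta$ is $-y'^2/(2\sigma_*^2)$ plus an affine function of $y'$. The choice of $y$ cancels the factor $n^{i+j}$. So, up to factors bounded in terms of $k$ alone, the limiting weights of the couples $(i,j)$ are proportional to
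\[
\frac1{i!\,j!}\exp\Big(\Big(\frac{\gamma t}{\sigma_*^2}+c_2\Big)(i+j)-\frac{\gamma^2(i+j)^2}{2\sigma_*^2}-aij\Big),
\]
with $c_2$ depending only on $k$. These weights are positive and summable. As $t\to-\infty$, they concentrate on $(0,0)$. As $t\to+\infty$, the sum $l=i+j$ tends to infinity in probability. The couples with $ij>0$ then become negligible, since $\sum_{0<i<l}\binom li e^{-ai(l-i)}\to0$.

For $k=2$, we have $a=\log2$, $\gamma=1/2$, $\sigma^2=\sigma_*^2=1/16$ and $c_1=-\log2$. The vectors $\nu^\pm$ are integral, and both linear forms in $\zeta$ vanish. The sum over $\zeta$ is thus a factor independent of $(i,j)$, which gives the stated law.
\end{proof}

\subsection{Sparse Posets}

The next result covers the density $d=0$. Combined with Theorem~\ref{th:main} along subsequences, it shows that almost all posets of $\cP(n,m)$ are layered whenever $m/n\to\infty$ and $\limsup m/n^2<1/2$.

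\begin{theorem}\label{th:sparse}
Let $m=o(n^2)$. If $m/n\to\infty$, a random poset of $\cP(n,m)$ has whp height two. If $m/n$ has a finite positive limit, the probability that the height exceeds two stays bounded away from zero.
\end{theorem}

\begin{proof}
Let $B(n,m)$ count the posets of $\cP(n,m)$ of height at most two. Put $D=m/n$ and $Y=1000\,m/n^2$. For $n$ large, $n/2\le n'\le n$ and $0\le m'<m$, we claim that
\begin{equation}\label{eq:edges}
\frac{m'+1}{n^2}\,B(n',m'+1)\le B(n',m')\le Y\,B(n',m'+1).
\end{equation}
The first inequality follows by deleting a relation.

For the second, we check that at least half of the posets counted by $B(n',m')$ have at least $n'/10$ minimal and $n'/10$ maximal elements. This is true of all of them if $m'<n'/2$. Otherwise, the exceptions number at most $2e^{0.33n'}\binom{\lfloor0.09n'^2\rfloor}{m'}$, which is negligible compared with $\binom{\lfloor n'^2/4\rfloor}{m'}\le B(n',m')$. In each remaining poset, there are at least $n^2/500$ ways to add a relation from a minimal to a maximal element. Each result is obtained at most $m$ times, so~\eqref{eq:edges} holds.

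Suppose that $D\to\infty$, and let $f=\lfloor D/8\rfloor$. In a poset of height at most two, at least half of the elements are minimal, or at least half are maximal. Joining a new element to $f$ of them gives, for $n/2\le n'<n$,
\[
B(n'+1,m)\ge\Big(\frac n{4f}\Big)^fB(n',m-f)\ge\Big(\frac{m-f}{4fn}\Big)^fB(n',m)\ge(3/2)^fB(n',m).
\]
Moreover, $B$ is nondecreasing in its first argument. Hence there is an absolute constant $c>0$ such that, for all $j\le n$ and $l\le m$,
\begin{equation}\label{eq:vertices}
B(n-j,m-l)\le Y^le^{-cDj}B(n,m).
\end{equation}

Let $\varepsilon=c/8000$. Given a poset of $\cP(n,m)$, repeat the following step while the height exceeds two. If some element is comparable with more than $\varepsilon n$ others, delete it. Otherwise, delete the middle element $v$ of a chain $u<v<u'$.

We count the ways of undoing a step, with a weight $2Y$ for each restored relation. In the second case, the elements below $v$ lie below $u'$, and those above $v$ lie above $u$. The total weight is therefore at most
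\[
W=n\Big(3^n(2Y)^{\varepsilon n}+m(2Y)^2(1+2Y)^{2\varepsilon n}\Big)=O\big(D^3e^{cD/2}\big).
\]
So at most $W^j(2Y)^{-l}B(n-j,m-l)$ posets lose $j$ elements and $l$ relations. Summing over $j\ge1$ and $l\ge0$ with~\eqref{eq:vertices} gives $o(B(n,m))$.

Suppose now that $D$ has a finite positive limit. At least half of the elements of any poset of $\cP(n,m)$ are comparable with at most $4D$ others. Thus, by symmetry and~\eqref{eq:edges},
\[
B(n,m)\le4\sum_{l\le4D}n^lB(n-1,m-l)=O(B(n-1,m)).
\]
Inserting a new element inside a comparable pair produces $n(m-2)B(n-1,m-2)$ distinct posets of height three. By~\eqref{eq:edges}, this is at least $(D^3-o(1))B(n-1,m)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{Properties of the Cosine Vectors}

In this subsection and the next, $\theta$ is fixed, except in the proof of Lemma~\ref{th:states}.

\begin{lemma}\label{th:cos}
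For $1\le h\le k$, the vector $w^{(h)}$ is positive and symmetric on $\{1,\ldots,h\}$, and $Mw^{(h)}$ takes a constant value $\mu_h$ there. Furthermore,
\begin{enumerate}
\item[(a)] $\mu_1<\cdots<\mu_k=\mu$;
\item[(b)] $\mu\ge aw_1>0$, with $\mu=aw_1$ if and only if $\theta$ is resonant;
\item[(c)] $a\big(w^{(h)}_l+w^{(h)}_{l+1}\big)>\mu_h$ for $1\le l<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider~\eqref{eq:f} for all $i\in\ZZ$. As $\theta(h+1)/2<\pi$, the function $f_h$ is positive on $\{1,\ldots,h\}$, and it vanishes at $0$ and $h+1$. Since $b=2a\cos\theta$, the quantity $a(f_h(i-1)+f_h(i+1))-bf_h(i)$ does not depend on $i$. This gives $\mu_h$. Taking $i=0$ shows that $\mu_h-aw^{(h)}_1$ has the sign of
\[
f_h(-1)=-2\sin(\theta(h+2)/2)\sin(\theta/2).
\]
For $h=k$ this is nonnegative, and zero exactly in the resonant case, which proves (b). For $h<k$ it is negative. Computing $(w^{(h)})^TMw^{(h+1)}$ in two ways then gives
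\[
\mu_{h+1}-\mu_h=w^{(h+1)}_{h+1}\big(aw^{(h)}_h-\mu_h\big)>0 .
\]
Finally, $f_h(l)+f_h(l+1)$ is $2\cos(\theta/2)\cos(\theta(l-h/2))$ plus a constant, so it is smallest at $l=1$. There (c) follows from $\mu_h=aw^{(h)}_2-bw^{(h)}_1$ and $b>-a$.
\end{proof}

Let $J=\{0,\ldots,k+1\}$ if $\theta$ is resonant, and $J=\{1,\ldots,k\}$ otherwise. By (b), we have $(Mw)_i=\mu$ for $i\in J$ and $(Mw)_i<\mu$ for $i\notin J$.

For a vector $\lambda$ supported on $\{1,\ldots,h\}$ and $0\le i<j\le h+1$, put
\[
F_\lambda(i,j)=a(\lambda_i+\lambda_j)-b\sum_{i<l<j}\lambda_l .
\]
Suppose that $M\lambda$ equals a constant $\mu'$ on $\{1,\ldots,h\}$ and that $j\ge i+2$. Summing $(M\lambda)_l$ over $i<l<j$ yields
\begin{equation}\label{eq:F}
F_\lambda(i,j)=\mu'-\sum_{l=i+1}^{j-2}\big(a(\lambda_l+\lambda_{l+1})-\mu'\big).
\end{equation}

\subsection{An Extremal Problem on Posets}\label{sec:extremal}

For elements $u,v$ of a finite poset $R$, let $\omega(u,v)$ be $0$ if $u=v$ or $u\parallel v$. Let it be $1$ if $v$ covers $u$, and $2$ if $u<v$ and $v$ does not cover $u$. Extend it by $\omega(v,u)=-\omega(u,v)$. Define
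\[
M_R(u,v)=M_{0,\omega(u,v)},\qquad \deg v=\sum_{u\in R}M_R(v,u),\qquad e(R)=\sum_{v\in R}\deg v .
\]
We write $\clip j$ for the point of $[-2,2]$ closest to $j$. A chain is \emph{saturated} if each of its elements covers the previous one.

\begin{lemma}\label{th:chain}
Let $v_1<\cdots<v_h$ be a saturated chain of $R$ with $h\le k$, and put $G(u)=\sum_lw_l^{(h)}M_R(v_l,u)$.
\begin{enumerate}
\item[(a)] If the chain is maximal, then $G(u)\le\mu_h$ for all $u$.
\item[(b)] If $h=k$, then $G(u)\le\mu$ for all $u$. In case of equality, there is $j\in J$, called the \emph{type} of $u$, such that $\omega(v_l,u)=\clip{j-l}$ for $1\le l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_i$ be the elements of the chain below $u$, and $v_j,\ldots,v_h$ those above $u$, with $0\le i<j\le h+1$. Only $v_i$ and $v_j$ can be in a cover relation with $u$. So $G(u)\le F_{w^{(h)}}(i,j)$, with equality only if those of $v_i,v_j$ that exist are in such a relation.

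If $j\ge i+2$, then~\eqref{eq:F} and Lemma~\ref{th:cos}(c) bound this by $\mu_h$, with equality only for $j=i+2$. The type is then $i+1$. If $j=i+1$, saturation forces $u<v_1$ or $u>v_h$. This is impossible in (a). In (b), it gives $G(u)\le aw_1\le\mu$, and equality requires resonance and the type $0$ or $k+1$.
\end{proof}

We have $\sum_uG(u)=\sum_lw^{(h)}_l\deg v_l$. Apply the lemma to a longest chain, or to $k$ consecutive elements of it. This shows that every nonempty poset $R$ has an element of degree at most $\mu|R|$, and at most $\mu_{k-1}|R|$ if its height is less than $k$.

When an element is deleted, the value of $M_R$ on a remaining pair can only change from $0$ to $a$. Therefore
\begin{equation}\label{eq:delete}
e(R)\le e(R-v)+2\deg v+b,
\end{equation}
and by induction
\begin{equation}\label{eq:extremal}
e(R)\le\mu|R|^2+O(|R|).
\end{equation}

Recall that $\cZ$ is the space of vectors on $\{1,\ldots,k\}$ with sum zero. For resonant $\theta$, the vectors $\nu^\pm$ are defined in~\eqref{eq:nu}.

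\begin{lemma}\label{th:max}
The form $Q$ is negative definite on $\cZ$. If $\theta$ is resonant, then
\begin{equation}\label{eq:split}
Q(\zeta+i\nu^-+j\nu^+)=Q(\zeta)-aij\qquad(\zeta\in\cZ,\ i,j\in\RR).
\end{equation}
The maximum of $Q$ over finitely supported probability vectors is $\mu/2$. The maximizers are the translates of $w$ if $\theta$ is not resonant, and the translates of $(1-q)w+qSw$, $0\le q\le1$, if it is.
\end{lemma}

\begin{proof}
The restriction of $M$ to $\{1,\ldots,k\}$ has eigenvalues $2a(\cos\frac{l\pi}{k+1}-\cos\theta)$, $1\le l\le k$. They are negative for $l\ge2$. Since $w^TMw>0$ and $\cZ$ is the $M$-orthogonal complement of $w$, the first claim follows.

In the resonant case, $M\nu^+$ vanishes on $\{1,\ldots,k+1\}$ and $M\nu^-$ vanishes on $\{0,\ldots,k\}$. Also $(M\nu^+)_0=-a$ and $\nu^-_0=\nu^+_{k+1}=1$. This gives~\eqref{eq:split}.

Given a probability vector $\lambda$, apply~\eqref{eq:extremal} to a stack of antichains of sizes $\lfloor\lambda_iK\rfloor$, each entirely below the next. Letting $K\to\infty$ gives $Q(\lambda)\le\mu/2$.

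Suppose that equality holds. The support is an interval, because closing a gap increases $Q$. On this interval $M\lambda=\mu$, by the Lagrange conditions. Translate it to $\{1,\ldots,h\}$. If $h<k$, then $\mu=(w^{(h)})^TM\lambda=\mu_h$, which is false. So $h\ge k$ and $\mu=\lambda^TMw$, which forces the support into $J$. Hence $Q(\lambda)=\mu/2+Q(\lambda-w)$. By the first part of the lemma, $Q(\lambda-w)=0$ exactly when $\lambda=w$ or, in the resonant case, $\lambda=w+\lambda_{k+1}\nu^+$. Nonnegativity of $\lambda_1$ gives $\lambda_{k+1}\le w_1$.
\end{proof}

Up to translation and reversal, the maximizers are thus the vectors of the states with angle $\theta$. By Lemma~\ref{th:cos}(b) and (c), a maximizer with support $\{1,\ldots,h\}$ satisfies
\begin{equation}\label{eq:strict}
(M\lambda)_i\le\mu\quad(i\in\ZZ),\qquad a(\lambda_l+\lambda_{l+1})>\mu\quad(1\le l<h).
\end{equation}
The first inequality is an equality on the support. Outside the support it is strict, unless $\theta$ is resonant, $\lambda=w$ and $i\in\{0,k+1\}$.

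\begin{proof}[Proof of Lemma~\ref{th:states}]
At $\theta=\frac{2\pi}{k+2}$, we have $f_k(i)+f_k(i-1)=2\cos(\theta/2)f_{k+1}(i)$. So the path is continuous.

For resonant $\theta$, we have $p\le1/2$, so $\rho$ is positive definite. The function $q\mapsto\rho((1-q)w+qSw)$ is then strictly convex, and it is symmetric about $1/2$. Its derivative is $w_1\,g\cdot\nu^+$, so
\begin{equation}\label{eq:gnu}
g\cdot\nu^+<0\qquad\text{for }0\le q<1/2 .
\end{equation}
In particular, the density increases with $q$, and $\gamma>0$.

For fixed $\lambda$, the quantity $Q(\lambda)$ is a strictly convex function of $\log x$, with derivative $\rho(\lambda)$. Take two states with $x<x'$, and mark the objects of the second with a prime. Since both vectors are maximizers,
\[
\rho(\lambda)\log\frac{x'}x<Q'(\lambda)-Q(\lambda)\le Q'(\lambda')-Q(\lambda')<\rho'(\lambda')\log\frac{x'}x .
\]
So the density increases when $\theta$ decreases.

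As $\theta\to2\pi/3$, we have $p\to1$ and $\lambda=(1/2,1/2)$, so $\rho(\lambda)\to1/2$. As $\theta\to0$, the bounds $f_k\le2$ and $\sum_{i=1}^kf_k(i)\ge k\cos(\theta/2)$ give $\max_i\lambda_i\to0$, so $\rho(\lambda)\to0$.
\end{proof}

Let $\Lambda$ be the compact set of maximizers supported in $J$. Given $\tau:R\to J$, call a pair with $\tau(u)\le\tau(v)$ \emph{well placed} if $\omega(u,v)=\clip{\tau(v)-\tau(u)}$, or if $\tau(v)=\tau(u)+1$ and $u<v$.

\begin{lemma}\label{th:stable}
Consider posets $R$ with $K\to\infty$ elements and $e(R)\ge(\mu-o(1))K^2$. There are maps $\tau:R\to J$ such that all but $o(K^2)$ pairs are well placed, and the vector $(|\tau^{-1}(i)|/K)_i$ is at distance $o(1)$ from $\Lambda$.
\end{lemma}

\begin{proof}
Let $\varepsilon\to0$ slowly. Repeatedly delete an element whose degree is less than $\mu-\varepsilon$ times the current size. If $\lceil\varepsilon K\rceil$ deletions took place, \eqref{eq:delete} and~\eqref{eq:extremal} would give $e(R)\le(\mu-\varepsilon^2)K^2+O(K)$, a contradiction. A pair that is well placed in the remaining poset is also well placed in $R$. We may therefore assume that all degrees are at least $(\mu-\varepsilon)K$.

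The height is then at least $k$. For any saturated chain of $k$ elements, the function $G$ of Lemma~\ref{th:chain} is at most $\mu$, has mean at least $\mu-\varepsilon$, and takes its values in a fixed finite set. So all but $O(\varepsilon K)$ elements have a type with respect to this chain. Fix one such chain $v_1<\cdots<v_k$. Let $\tau(u)$ be the type of $u$, chosen arbitrarily if $u$ has none.

Let $u$ have type $i\in\{1,\ldots,k\}$. Replacing $v_i$ with $u$ gives another saturated chain. Let $v$ have type $j$ for the old chain and $j'$ for the new one. Then $\clip{j-l}=\clip{j'-l}$ for all $l\in\{1,\ldots,k\}\setminus\{i\}$. If $j$ or $j'$ lies in $\{1,\ldots,k\}$, one such $l$ is within distance $1$ of it, because $k\ge2$, and so $j=j'$. If both lie in $\{0,k+1\}$, the signs show that $j=j'$. Thus $\omega(u,v)=\clip{j-i}$.

Next, let $u$ have type $0$, and use the saturated chain $u<v_1<\cdots<v_{k-1}$. An element $v$ of old type $0$ is covered by $v_1$. If it has a new type, that type is $1$, and $\omega(u,v)=0$. The type $k+1$ is symmetric. Between the types $0$ and $k+1$, we always have $\omega=2$.

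Hence $\omega(u,v)=\clip{\tau(v)-\tau(u)}$ for all but $O(\varepsilon K^2)$ pairs. The vector of class proportions therefore has $Q\ge\mu/2-O(\varepsilon)$, and compactness ends the proof.
\end{proof}

\subsection{Layered Posets}

Let $d$ and $h$ be as in Theorem~\ref{th:main}, and let $x_0$ be the value of $x$ for the state of density $d$. For any $x>0$, give a poset $P$ on $[n]$ the weight
\[
\wt(P)=x^{r(P)}e^{-\mu n^2/2}.
\]
Here $\mu=\mu(x)$, which is continuous by Lemma~\ref{th:max}. For a set $I$ of integers, let $L_n(I)$ be the total weight of the posets on $[n]$ with $r(P)\in I$, each counted once for every layering with at most $h+3$ layers. The definitions give
\begin{gather}
T(\bn)\,x^re^{-\mu n^2/2}=\frac{n!}{\prod_in_i!}\;e^{bn/2}\,e^{Q(\bn)-\mu n^2/2}\;\PP(\Bin(N,p)=s),\label{eq:T}\\
s-pN=n^2/2-m-\rho(\bn).\label{eq:dev}
\end{gather}
Since $Q(\bn)\le\mu n^2/2$, there is a constant $C$ such that
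\begin{equation}\label{eq:crude}
L_n(\ZZ)\le C^n\qquad\text{for all $n\ge1$ and all $x$ near $x_0$.}
\end{equation}

\begin{lemma}\label{th:layered}
Let $m/n^2\to d$, and take for $x$ the parameter of the state of density $m/n^2$. Let $\psi$ be the value of $H(\lambda)+b/2$ at density $d$.
\begin{enumerate}
\item[(a)] We have $L_n(\{r\})\ge e^{(\psi-o(1))n}$. For fixed $j\ge0$ and $A\ge0$, we have $L_{n-j}([r-An,r])\le e^{(\psi+o(1))n}$.
\item[(b)] Choose uniformly a poset of $\cP(n,m)$ equipped with a layering with at most $h+3$ layers. Then the conclusions of Theorem~\ref{th:main}(i) hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the vector of the state of density $m/n^2$, multiply it by $n$, and round it to a vector $\bn$ of sum $n$ without enlarging the support. Then $Q(\bn)=\mu n^2/2+O(1)$ and $s-pN=O(n)$. The probability in~\eqref{eq:T} is of order $1/n$, which proves the lower bound.

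Now let $\lambda$ be the vector at density $d$. Suppose that $\bn/n$ is at distance at least $\varepsilon$ from all translates of $\lambda$ and of its reverse. By Lemmas~\ref{th:states} and~\ref{th:max} and compactness, either $\mu n^2/2-Q(\bn)$ or $|s-pN|$ is of order $n^2$. By Hoeffding's inequality, \eqref{eq:T} is then at most $e^{-cn^2}$, with $c=c(\varepsilon)>0$. For the other vectors, it is at most $\exp(nH(\bn/n)+bn/2)$. The same bounds hold when $n$ changes by $O(1)$ and $r$ by $O(n)$. There are polynomially many terms, so (a) follows.

This also shows that, after a possible reversal and a shift of the indices, $\bn=n\lambda+o(n)$ whp. Then $s/N\to p$. Suppose that the lowest or highest layer has an index $i$ with $(M\lambda)_i<\mu$. Moving one of its elements to layer $1$ changes $N$ and $s$ by amounts $\Delta N,\Delta s=O(n)$. It multiplies $T$ by
\[
\exp\big(a\,\Delta N+b\,\Delta s+o(n)\big)=\exp\big((\mu-(M\lambda)_i+o(1))n\big).
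\]
Each composition arises in this way from boundedly many others, so such layers are whp absent. By the equality cases of~\eqref{eq:strict}, the layer sizes are as stated.

Given the layering, the incomparable pairs between consecutive layers form a uniform subset of size $s$ of $N$ pairs. This is an independent choice with probability $s/N$, conditioned on an event of probability at least $1/(N+1)$. A union bound gives the following whp. For all distinct $u,v$ and all $1\le l\le h$, every prescription of correct relations to $u$ and $v$ is realized by some $z\in V_l$.

This property provides a chain meeting all the layers, so it determines the height. Let $\tau$ be the index function of another layering. Suppose that $u,v\in V_i$ and $\tau(u)<\tau(v)$. If $i<h$, choose $z\in V_{i+1}$ with $v<z$ and $u\parallel z$. Then $\tau(z)\ge\tau(u)+2$, a contradiction. If $i\ge h$, choose instead $z\in V_{i-1}$ with $z<u$ and $z\parallel v$. So $\tau$ is constant on each layer. Consecutive layers contain both a comparable and an incomparable pair, so $\tau$ increases by exactly $1$ between them. The layering is therefore unique.
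\end{proof}

\begin{lemma}\label{th:local}
Consider vectors $\xi$ on $\{0,\ldots,h+1\}$ with sum zero and $n\lambda+\xi$ integral, in one of two settings.
\begin{enumerate}
\item[(A)] The limit $d$ is not critical, the state has density $m/n^2$, $y=0$ and $\xi_0=\xi_{h+1}=0$.
\item[(B)] The state has density $\alpha_h$, $m=\alpha_hn^2+yn$ with $y=O(\log n)$, and $\xi_0,\xi_{h+1}\ge0$.
\end{enumerate}
Uniformly for $|\xi|\le n^{1/10}$,
\[
\frac{T(n\lambda+\xi)}{E(n,m)}\sim\frac{n^{\xi_0+\xi_{h+1}}}{\xi_0!\,\xi_{h+1}!}\,e^{\Phi_y(\xi)}.
\]
For small fixed $\varepsilon>0$, the sum of the left side over $n^{1/10}<|\xi|\le\varepsilon n$ and the sum of the right side over $|\xi|>n^{1/10}$ are both $O(\exp(-n^{1/6}))$.
\end{lemma}

\begin{proof}
As $M\lambda=\mu$ on the support of $\xi$, we have $Q(n\lambda+\xi)=\mu n^2/2+Q(\xi)$. Equation~\eqref{eq:dev} becomes
\[
s-pN=-n(y+g\cdot\xi)-\rho(\xi),
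\]
and $Np(1-p)=\sigma^2n^2+O(n|\xi|)$. The estimate follows from~\eqref{eq:T}, Stirling's formula and the de Moivre--Laplace theorem, which applies because $s-pN=o(N^{2/3})$.

On the closed cone of real vectors allowed by (A) or (B), we claim that
\[
Q(\xi)\le0\qquad\text{and}\qquad Q(\xi)-(g\cdot\xi)^2\le-c|\xi|^2
\]
for a constant $c>0$. If $\theta$ is not resonant, this follows from Lemma~\ref{th:max}. Otherwise, by~\eqref{eq:split}, $Q$ is nonpositive on the cone and vanishes only on multiples of $\nu^+$ and, in (B), of $\nu^-$. On these vectors $g\cdot\xi\ne0$ for $\xi\ne0$, by~\eqref{eq:gnu} and symmetry. The claim follows by compactness, and it bounds the tail of the right side.

For the left side, bound the multinomial coefficient by $e^{nH(\lambda+\xi/n)}$, and the probability in~\eqref{eq:T} by $\exp(-2(s-pN)^2/n^2)$. The logarithm of $T/E$ is then at most
\[
Q(\xi)-(g\cdot\xi)^2+O\big(\varepsilon^2|\xi|^2+|\xi|\log n\big)\le-c|\xi|^2/2 .\qedhere
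\]
\end{proof}

\subsection{Approximate Structure}

From now on, $k$, $J$ and $\Lambda$ are those of $x_0$. A poset on $[n]$ is \emph{$\delta$-close} to $\lambda\in\Lambda$ if it has a partition $(V_i)_{i\in J}$ with at most $\delta n^2$ defects and $\big||V_i|-\lambda_in\big|\le\delta n$ for all $i$. We write $o_\varepsilon(1)$ for a quantity that is arbitrarily small when $\varepsilon$ is small and then $n$ is large.

\begin{lemma}\label{th:approx}
For each $\delta>0$, there is $c>0$ with the following property. For $x$ close enough to $x_0$ and $n$ large, the posets that are not $\delta$-close to any $\lambda\in\Lambda$ have total weight at most $e^{-cn^2}$.
\end{lemma}

\begin{proof}
Changing $x_0$ to $x$ multiplies weights by $\exp(O(|x-x_0|)n^2)$, so we take $x=x_0$. Let $\varepsilon$ be small. Cut a linear extension of $P$ into $\lceil1/\varepsilon\rceil$ intervals of almost equal sizes. Apply Szemer\'edi's regularity lemma~\cite{Sz78} to the comparability graph. It refines the intervals into $K$ classes of almost equal sizes, with $K$ bounded in terms of $\varepsilon$, such that all but $\varepsilon K^2$ pairs of classes are $\varepsilon$-regular.

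Draw an arc $X\to X'$ if $X$ lies in an earlier interval than $X'$ and the pair is regular with density at least $3\varepsilon$. The transitive closure of these arcs is a poset $R$ on the classes.

Only $O(\varepsilon)n^2$ comparable pairs of $P$ lie in equal or incomparable classes. If $X<X'$ in $R$, no element of $X'$ is below an element of $X$. Consider a path $X_0\to\cdots\to X_j$ with $j\ge2$. All but $\varepsilon|X_0|$ elements of $X_0$ are below at least $\varepsilon|X_1|$ elements of $X_1$. By regularity and transitivity, an element below $\varepsilon|X_i|$ elements of $X_i$ is below all but $\varepsilon|X_{i+1}|$ elements of $X_{i+1}$. So $u<v$ for all but a fraction $2\varepsilon$ of the pairs of $X_0\times X_j$.

Thus, with $O(\varepsilon)n^2$ exceptions, a pair $u\in X$, $v\in X'$ satisfies
\begin{itemize}
\item $u\parallel v$ if $\omega(X,X')=0$,
\item $u\parallel v$ or $u<v$ if $\omega(X,X')=1$,
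\item $u<v$ if $\omega(X,X')=2$.
\end{itemize}
The three cases contribute the factors $x=e^{-b}$, $1+x=e^a$ and $1$ to the total weight. The posets with given classes and a given $R$ therefore weigh at most
\[
\exp\Big(\Big(\frac{e(R)}{K^2}-\mu+o_\varepsilon(1)\Big)\frac{n^2}2\Big),
\]
and there are $e^{O(n)}$ choices for these data.

By Lemma~\ref{th:stable}, there is $\varepsilon_0>0$, depending on $\delta$, such that every large enough $R$ with $e(R)>(\mu-\varepsilon_0)K^2$ has a map to $J$ with at most $\delta K^2/2$ pairs not well placed, and with proportions within $\delta/2$ of a vector of $\Lambda$. For small $\varepsilon$, the posets with such an $R$ are $\delta$-close to that vector. The others weigh at most $e^{-\varepsilon_0n^2/4}$ in total.
\end{proof}

\subsection{Exact Structure}

Let $Z_n(I)$ be the total weight of the posets on $[n]$ with $r(P)\in I$. Let $Z^*_n(I)$ be the contribution of those that have no layering with at most $k+3$ layers.

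\begin{theorem}\label{th:step}
There is $c>0$ such that, for all $x$ close enough to $x_0$, all large $n$ and all sets $I$ of integers,
\[
Z_n^*(I)\le e^{-cn^2}+e^{-cn}\big(Z_{n-1}(I')+Z_{n-2}(I')\big),\qquad I'=I+[-2n,0].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{th:approx} and the compactness of $\Lambda$, it suffices to fix $\lambda\in\Lambda$ and to treat the posets that are $\delta$-close to it, for some $\delta=\delta(\lambda)>0$. Translate its support to $\{1,\ldots,h'\}$, where $2\le h'\le k+1$. We compute at $x=x_0$. Each estimate has a fixed margin in the exponent, so it persists for $x$ near $x_0$.

\emph{Step 1: good partitions.} Let $\eta$ be small in terms of $\lambda$ and $x_0$, and $\delta$ small in terms of $\eta$. Call a partition $(V_1,\ldots,V_{h'})$ of $P$ \emph{good} if
\begin{itemize}
\item $\big||V_i|-\lambda_in\big|\le\eta n$ for all $i$, and there are at most $\eta^3n^2$ defects;
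\item for all $A\subset V_i$ and $B\subset V_{i+1}$, the number of pairs of $A\times B$ with $u<v$ is within $\eta^3n^2$ of $(1-p)|A||B|$.
\end{itemize}
A poset that is $\delta$-close to $\lambda$ has a partition into $h'$ classes with errors $O(\delta)n$ in the sizes and $O(\delta)n^2$ defects. Fix the partition, the defects and their relations, in one of $\exp(o_\delta(1)n^2)$ ways. Ignoring transitivity, the choices for the other pairs have total weight $\exp(o_\delta(1)n^2)$. Under this weight, the pairs between consecutive classes are independently incomparable with probability $p$.

Hoeffding's inequality and a union bound over $A,B$ show that the second condition fails with probability $\exp(-\Omega(\eta^6n^2))$. So the posets without a good partition weigh at most $e^{-cn^2}$. For each other poset, fix a good partition. It has two properties.
\begin{enumerate}
\item[(G1)] If $A\subset V_i$ and $B\subset V_j$ are disjoint and have at least $\eta n$ elements each, then every relation that is correct for $V_i$ and $V_j$ occurs in $A\times B$.
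\item[(G2)] Given $P$ with one or two elements deleted, there are $\exp(o_\eta(1)n)$ possibilities for the partition.
\end{enumerate}
The first is immediate from the definition. For the second, all but $O(\eta)n$ elements of $V_i$ have
\[
\big(\lambda_1+\cdots+\lambda_{i-2}+(1-p)\lambda_{i-1}+O(\eta)\big)n
\]
elements below them. The main terms increase strictly with $i$, so these numbers determine the class of all but $O(\eta)n$ elements.

\emph{Step 2: shapes.} Fix an element $v$. Let $i$ be the largest index such that at least $\eta n$ elements of $V_i$ are below $v$, with $i=0$ if there is none. Let $j$ be the smallest index such that at least $\eta n$ elements of $V_j$ are above $v$, with $j=h'+1$ if there is none. Call $(i,j)$ the \emph{shape} of $v$.

Everything below $v$ is below everything above $v$. So (G1) gives $j\ge i+2$, unless the shape is $(0,1)$ or $(h',h'+1)$. For $l<i$, (G1) and transitivity show that all but $\eta n$ elements of $V_l$ are below $v$, and the case $l>j$ is symmetric. Hence, with $O(\eta)n$ exceptions, an element of $V_l$ is
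\begin{itemize}
\item below $v$ if $l<i$, and above $v$ if $l>j$;
\item below or incomparable to $v$ if $l=i$;
\item above or incomparable to $v$ if $l=j$;
\item incomparable to $v$ if $i<l<j$.
\end{itemize}

Fix $v$, its shape and the poset $P-v$. By (G2), the sum of $\wt(P)/\wt(P-v)$ over the corresponding posets $P$ is at most
\[
\exp\big((F_\lambda(i,j)-\mu+o_\eta(1))n\big).
\]
If $j\ge i+3$, then $F_\lambda(i,j)<\mu$, by~\eqref{eq:F} and~\eqref{eq:strict}. The posets with $r(P)\in I$ that contain such an element thus weigh at most $e^{-cn}Z_{n-1}(I')$.

\emph{Step 3: defects.} In each remaining poset, define $\tau(v)=l$ for the shape $(l-1,l+1)$, $\tau(v)=0$ for the shape $(0,1)$, and $\tau(v)=h'+1$ for the shape $(h',h'+1)$. If $\tau$ has no defect, its nonempty classes form a layering with at most $k+3$ layers. So we may assume that there is a defect $u,v$, with $i=\tau(u)\le j=\tau(v)$.

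By Step 2, all but $O(\eta)n$ elements $z$ of each class $V_l$ have correct relations with $u$ and $v$, where $u,v,z$ are given the indices $i,j,l$. The possible couples of correct relations have total weight $\exp(M_{i,l}+M_{j,l})$, counting $x$ for each incomparable pair. For one index $l\in\{1,\ldots,h'\}$, transitivity excludes one of these couples. The cases are listed below, where $u$ and $v$ are named so that $u<v$ when $i=j$.
\[
\begin{array}{l|c|l}
\text{defect}&l&\text{excluded couple}\\ \hline
i=j<h',\ u<v&i+1&u\parallel z,\ v<z\\
i=j\ge h',\ u<v&i-1&z<u,\ z\parallel v\\
j=i+1,\ i\ge1,\ v<u&i&z\parallel u,\ z<v\\
i=0,\ j=1,\ v<u&1&u<z,\ v\parallel z\\
j\ge i+2,\ u\not<v&i+1&u<z,\ z<v
\end{array}
\]
The excluded couple carries a fraction at least $c_0=\min(p,1-p)^2$ of the weight. Fix $u$, $v$, their indices and the poset $P-u-v$. By (G2), the sum of $\wt(P)/\wt(P-u-v)$ is at most
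\[
\exp\Big(\big((M\lambda)_i+(M\lambda)_j-2\mu-c_0\min_{1\le l\le h'}\lambda_l+o_\eta(1)\big)n\Big).
\]
By~\eqref{eq:strict}, the posets of this last kind weigh at most $e^{-cn}Z_{n-2}(I')$.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. Since $k\le h$, we have $Z_n(I)\le L_n(I)+Z_n^*(I)$. Theorem~\ref{th:step} with $I=\ZZ$, the bound~\eqref{eq:crude} and an induction give a constant $C_1$ with $Z_n(\ZZ)\le C_1^n$, for all $n\ge1$ and all $x$ near $x_0$.

Take for $x$ the parameter of the state of density $m/n^2$. Start from $I=\{r\}$ and iterate Theorem~\ref{th:step} a fixed number $j_0$ of times. Bound the layered terms with Lemma~\ref{th:layered}(a), and the last terms with $C_1^n$. This gives
\[
Z_n^*(\{r\})\le e^{(\psi-c+o(1))n}+O\big(e^{-cj_0n}C_1^n\big).
\]
For $j_0$ large, this is at most $e^{-cn/2}L_n(\{r\})$, again by Lemma~\ref{th:layered}(a).

All posets of $\cP(n,m)$ have the same weight. So those without a layering with at most $h+3$ layers number at most $e^{-cn/2}\sum_{\bn}T(\bn)$. By Lemma~\ref{th:layered}(b), almost all the couples counted by this sum have a unique layering and the announced structure. This proves (i) and (ii).

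For (iii), sum Lemma~\ref{th:local}(A) over $\xi$. When $\alpha_k<d<\beta_k$, the reverse of $\lambda$ differs from $\lambda$ and gives an equal contribution. This is the factor $\chi$. \qed

\section{Conclusion}

At every density $0<d<1/2$, the layered posets account for almost all posets, and not only for their entropy. This gives the asymptotic enumeration, the height, and the position and width of the windows in which the height changes. The structural statement remains true down to $m/n\to\infty$.

Our constants depend on $d$, and the case $m/n^2\to1/2$ is not covered. There the number of layers of the optimal vector tends to infinity, and the margins in Lemma~\ref{th:cos} tend to zero. It remains open how few incomparable pairs a random poset can have while still being whp layered.

\end{document}
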